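\documentclass[oneside,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\newcommand{\UD}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Zn}{\mathcal Z_{\scriptscriptstyle\forall}}
\newcommand{\GG}{\mathcal G}
\newcommand{\anglim}{\angle\lim}
\newcommand{\Part}[1]{\medskip\noindent\textsc{#1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Simultaneous linearization: a short proof]{Simultaneous linearization in centralizers of parabolic self-maps: a short proof}
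\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk (2026), extending work of Cowen (1984), characterized the commutative subsets of the centralizer of a parabolic self-map $\varphi$ of the unit disc with positive hyperbolic step: they are the families that can be linearized simultaneously with~$\varphi$. We give a short, self-contained proof of this theorem. In the classical half-plane model of~$\varphi$, one implication comes from an explicit limit of iterates and the other from a comparison of Laurent coefficients. We also recover the uniqueness of the linearization and the commutativity criterion for two arbitrary parabolic self-maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Koenigs~\cite{Koenigs}, the basic way to understand the iterates of a holomorphic map has been to look for a change of variable that makes the map linear. For self-maps $\varphi$ of the unit disc $\UD:=\{z\in\CC:|z|<1\}$ without fixed points, this programme was completed by Pommerenke~\cite{Pom}, Baker and Pommerenke~\cite{BP}, and Cowen~\cite{Cowen}. One may then ask how much of the \textsl{centralizer}
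$$
 \Zn(\varphi):=\{\psi\in\Hol(\UD):\psi\circ\varphi=\varphi\circ\psi\}
$$
can be made linear by a single change of variable. In the absence of fixed points, this means solving the system
\begin{equation}\label{EQ_intro}
 h\circ\psi=h+c(\psi),\qquad \psi\in\Delta\cup\{\varphi\},
\end{equation}
for a given set $\Delta\subset\Zn(\varphi)$, with $h$ holomorphic and the constants $c(\psi)$ not all zero.

Cowen~\cite{Cowen-comm} treated commuting pairs, and Arosio and Bracci~\cite{AB-sim} built simultaneous models for finite commuting families in the ball. Arbitrary families were studied by Contreras, D\'{\i}az-Madrigal and Gumenyuk. They solved~\eqref{EQ_intro} for commuting families of univalent maps in~\cite{CDG0}, and for the whole centralizer of a parabolic self-map of zero hyperbolic step in~\cite{CDG1}. For a parabolic self-map of \emph{positive} hyperbolic step the centralizer need not be commutative, and they proved in \cite[Theorem~4.11]{CDG2} that \eqref{EQ_intro} is solvable exactly when the elements of $\Delta$ commute with each other. Applications of this circle of results to embeddability appear in~\cite{CDG3}.

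The aim of this paper is to give a simpler proof of the last theorem. In~\cite{CDG2} it is deduced from a commutativity criterion for two elements of $\Zn(\varphi)$, whose proof separates rational, irrational and non-real values of $c(\psi)/c(\varphi)$. That criterion depends on the zero-step theorem of~\cite{CDG1}, on the theorems of Behan~\cite{Behan} and Cowen~\cite{Cowen-comm} about commuting maps, and on the univalence of $h$ near the Denjoy--Wolff point, obtained from boundary results of \cite{Pom} and~\cite{CDP}. Our proof uses none of these.

We keep the first step of~\cite{CDG2}: the model of $\varphi$ turns each $\psi\in\Zn(\varphi)$ into a self-map $g$ of the upper half-plane commuting with $w\mapsto w+1$. Such a map is asymptotic to a translation $w\mapsto w+t$ as $\Im w\to+\infty$. If all the maps coming from $\Delta$ are real translations, the theorem is immediate. Otherwise we fix \emph{one} that is not, and form
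\begin{equation}\label{EQ_intro-kappa}
 \kappa:=\lim_{n\to\infty}\big(g^{\circ n}-nt\big).
\end{equation}
This formula shows in one line that $\kappa$ linearizes every map of the family that commutes with~$g$. Conversely, a Laurent expansion shows that any solution of~\eqref{EQ_intro}, read in the model, is an affine function of~$\kappa$. Since $\kappa$ is injective in a half-plane invariant under the whole family, commutativity follows.

The ingredients are classical. The limit~\eqref{EQ_intro-kappa} is the construction of Koenigs~\cite{Koenigs} in a logarithmic coordinate, and comparing coefficients is the usual way to prove uniqueness for Schr\"oder's equation. The function $\kappa$ also occurs in~\cite{CDG2}, where it is obtained from the zero-step model of~$g$. Its relation to Schr\"oder's equation and the differentiated form of~\eqref{EQ_intro-kappa} are derived in Appendix~A of that paper. The simplification comes from taking~\eqref{EQ_intro-kappa} as the definition, testing the whole family against this one function, and proving commutativity in the model instead of at the boundary of~$\UD$.

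Section~\ref{S_prelim} contains the background. The main theorem is proved in Section~\ref{S_main}, together with the uniqueness statement of~\cite{CDG2}. Section~\ref{S_pairs}, which is not needed for the main theorem, gives a short proof of the companion result \cite[Theorem~4.2]{CDG2} on two parabolic self-maps. In Appendix~A we include a proof of the classical model theorem, so that Section~\ref{S_main} rests on textbook function theory only.

\section{Preliminaries}\label{S_prelim}

The standard facts recalled here can be found in~\cite{Abate}.

\subsection{Notation}
We write $\Hol(D,E)$ for the set of holomorphic maps from $D$ to~$E$, $\Hol(D):=\Hol(D,D)$, and $\varphi^{\circ n}$ for the $n$-th iterate of~$\varphi$. A function $h$ \textsl{linearizes} a self-map $\psi$ if $h\circ\psi-h$ is constant. By the Identity Principle, a non-constant holomorphic map $u$ can be \textsl{cancelled on the right}: $f_1\circ u=f_2\circ u$ implies $f_1=f_2$ for $f_1,f_2$ holomorphic in a domain.

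Let $\UH:=\{w:\Im w>0\}$ and $\Pi_R:=\{w:\Im w>R\}$. The hyperbolic distance $\rho$ in $\UH$ satisfies
\begin{equation}\label{EQ_rho}
 2\sinh\frac{\rho(z,w)}2=\frac{|z-w|}{\sqrt{\Im z\,\Im w}},
 \qquad \rho(z,w)\ge\Big|\log\frac{\Im z}{\Im w}\Big|.
\end{equation}
Thus the Schwarz--Pick Lemma says that every $p\in\Hol(\UH,\CC)$ with $\Im p\ge0$ satisfies
\begin{equation}\label{EQ_SP}
 |p(z)-p(w)|\le|z-w|\,\sqrt{\frac{\Im p(z)\,\Im p(w)}{\Im z\,\Im w}},\qquad z,w\in\UH.
\end{equation}
(If $p$ takes a real value, then it is constant.)

\subsection{Parabolic self-maps}
A self-map $\varphi\in\Hol(\UD)$ without fixed points is \textsl{parabolic} if its angular derivative at its Denjoy--Wolff point $\tau\in\partial\UD$ equals~$1$. Our statements are conformally invariant, so \emph{in all proofs we replace $\UD$ by $\UH$ and $\tau$ by~$\infty$}. Then, by the Julia--Wolff--Carath\'eodory Theorem, $\Im\varphi(z)\ge\Im z$ in $\UH$ and $\varphi(z)/z\to1$ as $z\to\infty$ non-tangentially. In view of~\eqref{EQ_rho},
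\begin{equation}\label{EQ_parabolic}
 \anglim_{z\to\infty}\rho\big(z,\varphi(z)\big)=0.
\end{equation}
The sequence $\rho\big(\varphi^{\circ n}(z),\varphi^{\circ(n+1)}(z)\big)$ is non-increasing. Its limit is either positive for all $z$ or zero for all~$z$, and $\varphi$ is accordingly of \textsl{positive} or \textsl{zero hyperbolic step}.

\subsection{The holomorphic model}
We use the model of Pommerenke~\cite{Pom} and Cowen~\cite{Cowen} in the following form; compare \cite[Lemma~3.5.8 and Theorem~4.6.8]{Abate}. It concerns a single self-map, and it is proved in Appendix~A.

\begin{theorem}\label{TH_model}
Let $\varphi\in\Hol(\UH)$ be parabolic of positive hyperbolic step, with Denjoy--Wolff point~$\infty$. There exist $h_\varphi\in\Hol(\UH)$ and $\varepsilon\in\{1,-1\}$ such that $h_\varphi\circ\varphi=h_\varphi+\varepsilon$ and the following statements hold.
\begin{itemize}
\item[(M1)] If $h\in\Hol(\UH,\CC)$ and $h\circ\varphi=h+a$ with $a\in\CC$, then $h=\beta\circ h_\varphi$ for some $\beta\in\Hol(\UH,\CC)$. If moreover $a\in\RR$ and $h(\UH)\subset\UH$, then $\beta(\UH)\subset\UH$.
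\item[(M2)] If $h_\varphi(z)=h_\varphi(z')$, then $\varphi^{\circ n}(z)=\varphi^{\circ n}(z')$ for some~$n$.
\item[(M3)] $h_\varphi$ is a locally uniform limit of maps of the form $a\varphi^{\circ n}+b$ with $a\neq0$.
\end{itemize}
\end{theorem}

Property (M3) is needed only in Section~\ref{S_pairs}.

\section{Simultaneous linearization}\label{S_main}

\subsection{Statement of the main result}

\begin{definition}
A family $\mathcal F\subset\Hol(\UD)$ \textsl{admits simultaneous linearization} if there are $h\in\Hol(\UD,\CC)$ and constants $c(\psi)\in\CC$, not all zero, with $h\circ\psi=h+c(\psi)$ for all $\psi\in\mathcal F$.
\end{definition}

\begin{theorem}\label{TH_main}
Let $\varphi\in\Hol(\UD)$ be parabolic of positive hyperbolic step. For any non-empty set $\Delta\subset\Zn(\varphi)$, the following are equivalent:
\begin{itemize}
\item[(a)] any two elements of $\Delta$ commute;
\item[(b)] $\Delta\cup\{\varphi\}$ admits simultaneous linearization;
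\item[(c)] some non-constant $h\in\Hol(\UD,\CC)$ linearizes every element of $\Delta\cup\{\varphi\}$.
\end{itemize}
\end{theorem}

The equivalence of (a) and (b) is \cite[Theorem~4.11]{CDG2}. The proof also gives the uniqueness result \cite[Proposition~4.5]{CDG2}.

\begin{addendum}\label{ADD}
Let $\varphi$ be as above and let $\psi\in\Zn(\varphi)$. There is $c_{\varphi,\psi}\in\CC$ such that, whenever $h\in\Hol(\UD,\CC)$ satisfies $h\circ\varphi=h+c_1$ and $h\circ\psi=h+c_2$, we have $c_2=c_{\varphi,\psi}\,c_1$. If $c_{\varphi,\psi}\notin\mathbb Q$, then $c_1$ determines $h$ up to an additive constant.
\end{addendum}

\subsection{Auxiliary statements and proofs}
Consider the semigroup
$$
 \GG:=\{g\in\Hol(\UH):g(w+1)=g(w)+1\ \text{ for all } w\in\UH\}.
$$
Applying~\eqref{EQ_SP} to $g\in\GG$ at the points $w$ and $w+1$, we get
\begin{equation}\label{EQ_up}
 \Im g(w)\ge\Im w,\qquad w\in\UH.
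\end{equation}
So every half-plane $\Pi_R$, $R>0$, is invariant under all of~$\GG$.

\begin{lemma}\label{LM_transfer}
Let $\varphi$ be as in Theorem~\ref{TH_model}. The relation $h_\varphi\circ\psi=g_\psi\circ h_\varphi$ defines an injective homomorphism $\psi\mapsto g_\psi$ of $\Zn(\varphi)$ into~$\GG$. In particular, $\psi_1,\psi_2\in\Zn(\varphi)$ commute if and only if $g_{\psi_1},g_{\psi_2}$ commute.
\end{lemma}

\begin{proof}
Since $(h_\varphi\circ\psi)\circ\varphi=h_\varphi\circ\psi+\varepsilon$, a map $g_\psi\in\Hol(\UH)$ satisfying the relation exists by~(M1). Cancelling $h_\varphi$ on the right shows that $g_\psi$ is unique, that $g_\psi(w+\varepsilon)=g_\psi(w)+\varepsilon$, and that $g_{\psi_1\circ\psi_2}=g_{\psi_1}\circ g_{\psi_2}$.

Suppose that $g_{\psi_1}=g_{\psi_2}$, so that $h_\varphi\circ\psi_1=h_\varphi\circ\psi_2$. By~(M2), for each $z$ there is $n$ with $\varphi^{\circ n}(\psi_1(z))=\varphi^{\circ n}(\psi_2(z))$, that is, $\psi_1(\varphi^{\circ n}(z))=\psi_2(\varphi^{\circ n}(z))$. Some $n$ works for uncountably many~$z$, and hence for all~$z$. Cancelling $\varphi^{\circ n}$ gives $\psi_1=\psi_2$.
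\end{proof}

The next lemma constructs the linearizing function. The representation of $g$ with which the proof begins is well known, see \cite[Proposition~2.6.11]{Abate}.

\begin{lemma}\label{LM_kappa}
For every $g\in\GG$, the limit $t=t(g):=\lim_{\Im w\to+\infty}\big(g(w)-w\big)$ exists in~$\CC$. Moreover:
\begin{itemize}
\item[(1)] either $t\in\RR$ and $g=\id+t$, or $\Im t>0$ and $\Im g^{\circ n}(w)\to+\infty$ for all $w\in\UH$;
\item[(2)] the limit $\kappa_g:=\lim_{n\to\infty}(g^{\circ n}-nt)$ exists locally uniformly in $\UH$, and
$$
 \kappa_g\circ g=\kappa_g+t,\qquad \kappa_g(w)=w+K(e^{2\pi iw})
$$
for some $K\in\Hol(\UD,\CC)$ with $K(0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By periodicity and~\eqref{EQ_up}, $g(w)=w+F(e^{2\pi iw})$, where $F$ is holomorphic in $\UD\setminus\{0\}$ and $\Im F\ge0$. A function omitting a half-plane can have neither a pole nor an essential singularity. So $F$ extends to $\UD$, and $t=F(0)$. If $\Im F$ vanishes at some point, then $F$ is a real constant and the lemma holds with $\kappa_g=\id$.

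Otherwise, fix $R>0$. There are $\eta,C>0$ such that $\Im F(\zeta)\ge\eta$ and $|F(\zeta)-t|\le C|\zeta|$ for $|\zeta|\le e^{-2\pi R}$. For $w\in\Pi_R$ it follows that $\Im g^{\circ n}(w)\ge\Im w+n\eta$, which proves~(1), and that
$$
 \big|g^{\circ(n+1)}(w)-g^{\circ n}(w)-t\big|\le C\,e^{-2\pi\Im w}\,e^{-2\pi n\eta}.
$$
Summing over $n$, we see that $g^{\circ n}-nt$ converges uniformly in $\Pi_R$ and that the $1$-periodic function $\kappa_g(w)-w$ tends to $0$ as $\Im w\to+\infty$. This gives~$K$. Finally, $\kappa_g\circ g=\lim\,(g^{\circ(n+1)}-nt)=\kappa_g+t$.
\end{proof}

\begin{lemma}\label{LM_rigid}
Let $g\in\GG$, $t:=t(g)$, and $\kappa:=\kappa_g$.
\begin{itemize}
\item[(1)] Any two elements of $\GG$ linearized by $\kappa$ commute.
\item[(2)] If $\beta\in\Hol(\UH,\CC)$ satisfies $\beta(w+1)=\beta(w)+a$ and $\beta\circ g=\beta+b$ with $a,b\in\CC$, then $b=at$. If in addition $t\notin\mathbb Q$, then $\beta-a\kappa$ is constant.
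\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{LM_kappa}(2), $\kappa'(w)\to1$ as $\Im w\to+\infty$. Hence $\Re\kappa'>0$ in some half-plane $\Pi_R$, and integration along segments shows that $\kappa$ is injective there. If $\kappa$ linearizes $g_1,g_2\in\GG$, then $\kappa\circ g_1\circ g_2=\kappa\circ g_2\circ g_1$. Since $\Pi_R$ is invariant, $g_1\circ g_2=g_2\circ g_1$ in $\Pi_R$, and therefore in~$\UH$.

(2) The function $\beta-a\kappa$ is $1$-periodic, so it is a holomorphic function of $\zeta=e^{2\pi iw}\in\UD\setminus\{0\}$. Now $\sigma:=e^{2\pi i\kappa(w)}=\zeta e^{2\pi iK(\zeta)}$ is a local coordinate at $\zeta=0$. Expanding in a Laurent series in $\sigma$, we obtain
$$
 \beta-a\kappa=\sum_{m\in\mathbb Z}a_m\,e^{2\pi im\kappa}
$$
in some half-plane $\Pi_R$. Compose this identity with $g$, which maps $\Pi_R$ into itself, and subtract the original identity. The result is
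$$
 b-at=\sum_{m\in\mathbb Z}a_m\big(e^{2\pi imt}-1\big)\,\sigma^m
$$
for all small $\sigma\ne0$. The constant term gives $b=at$. The other terms give $a_m=0$ unless $mt\in\mathbb Z$. So for $t\notin\mathbb Q$ we have $\beta-a\kappa\equiv a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}]
Suppose first that every $g_\psi$, $\psi\in\Delta$, is a real translation. Then (a) holds by Lemma~\ref{LM_transfer}, and (b) and (c) hold with $h:=h_\varphi$.

Otherwise, fix $\psi_0\in\Delta$ such that $g:=g_{\psi_0}$ is not a real translation, and put $\kappa:=\kappa_g$. By Lemma~\ref{LM_kappa}(1), $t(g)\notin\RR$ and $\Im g^{\circ n}(w)\to+\infty$ for all~$w\in\UH$.

\smallskip
(a)$\Rightarrow$(b). For $\psi\in\Delta$ the map $g_\psi$ commutes with~$g$, so
$$
 \kappa\big(g_\psi(w)\big)-\kappa(w)=\lim_{n\to\infty}\Big(g_\psi\big(g^{\circ n}(w)\big)-g^{\circ n}(w)\Big)=t(g_\psi).
$$
Thus $h:=\kappa\circ h_\varphi$ satisfies $h\circ\psi=h+t(g_\psi)$ for all $\psi\in\Delta$, and $h\circ\varphi=h+\varepsilon$.

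\smallskip
(b)$\Rightarrow$(c). Some $c(\psi)$ is non-zero, so $h$ is not constant.

\smallskip
(c)$\Rightarrow$(a). By (M1), $h=\beta\circ h_\varphi$. Cancelling $h_\varphi$, we see that $\beta$ linearizes $w\mapsto w+1$ and every $g_\psi$, $\psi\in\Delta$. Lemma~\ref{LM_rigid}(2) gives $\beta=a\kappa+\mathrm{const}$, and $a\neq0$ because $h$ is not constant. Hence $\kappa$ linearizes every $g_\psi$, $\psi\in\Delta$. These maps commute by Lemma~\ref{LM_rigid}(1), and (a) follows from Lemma~\ref{LM_transfer}.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{ADD}]
Put $c_{\varphi,\psi}:=\varepsilon\,t(g_\psi)$. Write $h=\beta\circ h_\varphi$ by~(M1), and apply Lemma~\ref{LM_rigid}(2) with $g:=g_\psi$, $a:=\varepsilon c_1$, and $b:=c_2$.
\end{proof}

\section{Case of two arbitrary parabolic self-maps}\label{S_pairs}

\subsection{Statement of the result}
A domain in $\UD$ is \textsl{isogonal} at $\tau\in\partial\UD$ if it contains a tail of every sequence that tends to $\tau$ non-tangentially. The following result is \cite[Theorem~4.2]{CDG2} together with its addendum. Nothing is assumed about the hyperbolic steps.

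\begin{theorem}\label{TH_pairs}
For parabolic $\varphi,\psi\in\Hol(\UD)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\varphi$ and $\psi$ commute;
\item[(b)] $\varphi$ and $\psi$ share their Denjoy--Wolff point $\tau$, and they admit simultaneous linearization by a function $h$ univalent in a domain isogonal at~$\tau$;
\item[(c)] $\varphi$ and $\psi$ share their Denjoy--Wolff point $\tau$, and both are linearized by some $h\in\Hol(\UD,\CC)$ univalent in each of a sequence of hyperbolic discs $B_n$ of fixed radius whose centres $w_n$ tend to $\tau$ non-tangentially.
\end{itemize}
\end{theorem}

Here we use two further published results. Behan~\cite{Behan} proved that commuting parabolic self-maps have the same Denjoy--Wolff point. Baker and Pommerenke~\cite{BP} proved that if $\varphi\in\Hol(\UH)$ is parabolic of zero hyperbolic step with Denjoy--Wolff point~$\infty$, and $z_n:=\varphi^{\circ n}(i)$, then the functions
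\begin{equation}\label{EQ_BP}
 h_n:=\frac{\varphi^{\circ n}-z_n}{z_{n+1}-z_n}
\end{equation}
converge locally uniformly in $\UH$ to a solution $h$ of $h\circ\varphi=h+1$.

In the proof below, the implication (c)$\Rightarrow$(a) follows the idea of~\cite{CDG2}, and the set $V$ is modelled on \cite[Theorem~5.1]{CDP}. The conclusion of Case~2 is due to \cite[Theorem~4.1]{CDG1}; we prove it directly.

\subsection{Proof}
(b)$\Rightarrow$(c). A domain isogonal at $\infty$ contains the hyperbolic discs of radius $1$ centred at $ni$ for all large~$n$.

\smallskip
(c)$\Rightarrow$(a). We have $h\circ\varphi\circ\psi=h\circ\psi\circ\varphi$. Both $\varphi\circ\psi$ and $\psi\circ\varphi$ move $w_n$ by a hyperbolic distance at most $\rho(w_n,\varphi(w_n))+\rho(w_n,\psi(w_n))$, which tends to $0$ by~\eqref{EQ_parabolic}. For large $n$, both therefore map a neighbourhood of $w_n$ into~$B_n$. So they agree in this neighbourhood, and hence everywhere.

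\smallskip
(a)$\Rightarrow$(b). By Behan's theorem we may place both Denjoy--Wolff points at~$\infty$. Since the maps commute, the Schwarz--Pick Lemma shows that
$$
 V:=\big\{z\in\UH:\rho(z,\varphi(z))<\log2,\ \ \rho(z,\psi(z))<\log2\big\}
$$
is invariant under $\varphi$ and~$\psi$. By~\eqref{EQ_rho}, $p:=\varphi-\id$ satisfies $\Im p(z)<\Im z$ in~$V$. Then \eqref{EQ_SP} gives $|p(z)-p(w)|<|z-w|$ for distinct $z,w\in V$, so $\varphi$ is injective in~$V$. The same holds for $\psi$, and hence for all the maps $\varphi^{\circ m}\circ\psi^{\circ n}$. By~\eqref{EQ_parabolic}, for each $\theta\in(0,\pi/2)$ the set $V$ contains a truncated sector $\{|z|>R_\theta,\ \theta<\arg z<\pi-\theta\}$. The union $W$ of these sectors is a domain isogonal at~$\infty$.

\Part{Case 1} Suppose that $\varphi$ is of positive hyperbolic step. With $g:=g_\psi$, put
$$
 h:=\kappa_g\circ h_\varphi=\lim_{n\to\infty}\big(h_\varphi\circ\psi^{\circ n}-n\,t(g)\big).
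$$
Then $h\circ\varphi=h+\varepsilon$ and $h\circ\psi=h+t(g)$ by Lemma~\ref{LM_kappa}(2). By (M3) and Hurwitz's Theorem, the non-constant functions $h_\varphi\circ\psi^{\circ n}$ are univalent in~$W$. By Hurwitz's Theorem again, so is~$h$.

\Part{Case 2} Suppose that $\varphi$ is of zero hyperbolic step. The limit $h$ of~\eqref{EQ_BP} is univalent in $W$ by Hurwitz's Theorem, and it remains to show that it linearizes~$\psi$. With $q:=\psi-\id$, commutativity gives
$$
 Q_n:=\frac{q\circ\varphi^{\circ n}}{z_{n+1}-z_n}=h_n\circ\psi-h_n\ \longrightarrow\ h\circ\psi-h.
$$
Fix $z\in\UH$. By \eqref{EQ_rho} and by \eqref{EQ_SP} applied to~$q$,
$$
 |Q_n(z)-Q_n(i)|\le2\sqrt{|Q_n(z)\,Q_n(i)|}\;\sinh\frac{\rho(\varphi^{\circ n}(z),z_n)}2 .
$$
As the step is zero, $(z_{n+1}-z_n)/\Im z_n\to0$. Multiplying by the bounded sequence $h_n(z)$, we get $(\varphi^{\circ n}(z)-z_n)/\Im z_n\to0$, that is, $\rho(\varphi^{\circ n}(z),z_n)\to0$. Hence $h\circ\psi-h$ takes the same value at $z$ and at~$i$. \qed

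\appendix
\section{Construction of the model}

Here we prove Theorem~\ref{TH_model}. The normalization of the iterates is Pommerenke's~\cite{Pom}. For other treatments of the factorization property, see \cite{Cowen,Poggi,AB-can}.

\Part{Step 1} \emph{Abel's equation.} Let $z_n:=\varphi^{\circ n}(i)$ and $A_n(w):=\Re z_n+w\Im z_n$, and put
$$
 u_n:=A_n^{-1}\circ\varphi^{\circ n},\qquad \alpha_n:=A_n^{-1}\circ\varphi\circ A_n .
$$
These are self-maps of $\UH$ with $u_n\circ\varphi=\alpha_n\circ u_n$ and $u_n(i)=i$. Moreover, $\rho(i,\alpha_n(i))=\rho(z_n,z_{n+1})$ tends to some $s\in(0,+\infty)$. By Montel's Theorem, $u_n\to u$ and $\alpha_n\to\alpha$ in $\Hol(\UH)$ along a subsequence, to which $n$ is restricted from now on. Then $u(i)=i$ and $u\circ\varphi=\alpha\circ u$. In particular, $\alpha^{\circ j}(i)=u(z_j)$ and
$$
 \rho\big(\alpha^{\circ j}(i),\alpha^{\circ(j+1)}(i)\big)=\lim_n\rho(z_{n+j},z_{n+j+1})=s,\qquad j=0,1.
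$$
By the equality case of the Schwarz--Pick Lemma, $\alpha$ is an automorphism of~$\UH$, and $\alpha\neq\id$. It inherits from $\varphi$ the inequality $\Im\alpha(w)\ge\Im w$, so $\alpha(w)=\lambda w+b$ with $\lambda\ge1$ and $b\in\RR$. By~\eqref{EQ_rho},
$$
 \log\lambda\le\rho\big(u(z),u(\varphi(z))\big)\le\rho\big(z,\varphi(z)\big),\qquad z\in\UH,
$$
and \eqref{EQ_parabolic} forces $\lambda=1$. Thus $u\circ\varphi=u+b$ with $b\in\RR\setminus\{0\}$, and $u$ is not constant. Put $h_\varphi:=u/|b|$ and $\varepsilon:=b/|b|$. Then (M3) holds, and it suffices to prove (M1) and (M2) with $u$ in place of~$h_\varphi$.

\Part{Step 2} \emph{Properties} (M1) \emph{and} (M2). The self-maps $k_n:=u\circ A_n-nb$ of $\UH$ fix $i$ and satisfy
\begin{equation}\label{EQ_kn}
 k_n\circ u_n=u.
\end{equation}
Every limit function $k$ of $(k_n)$ satisfies $k\circ u=u$, so $k_n\to\id$ locally uniformly. Consequently, for any discs $D\Subset D'\Subset\UH$ and all large~$n$, the map $k_n$ is injective in $D'$ (since $\Re k_n'>0$ there) and $k_n(D')\supset D$ (by Rouch\'e's Theorem).

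If $u(z)=u(z')$, choose $D'$ containing this point. For large $n$ it also contains $u_n(z)$ and $u_n(z')$, so \eqref{EQ_kn} gives $u_n(z)=u_n(z')$. This proves~(M2).

Now let $h\circ\varphi=h+a$. For each disc $D\Subset\UH$ containing~$i$, choose $D'$ and $n$ as above and define in $D$ the function
$$
 \beta_D:=h\circ A_n\circ\big(k_n|_{D'}\big)^{-1}-na.
$$
For $z$ near $i$, identity~\eqref{EQ_kn} gives $\beta_D(u(z))=h(\varphi^{\circ n}(z))-na=h(z)$. Since $u$ is open, all the functions $\beta_D$ have the same germ at~$i$. The discs $D$ cover $\UH$ and have connected pairwise intersections, so these functions define a single $\beta\in\Hol(\UH,\CC)$, and $\beta\circ u=h$ by the Identity Principle. If $a\in\RR$ and $h(\UH)\subset\UH$, then each $\beta_D$ takes values in~$\UH$. This proves~(M1). \qed

\end{document}
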